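\documentclass{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\mS{\mathbb{S}^{n-1}}
\def\mR{\mathbb{R}^n}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cl{\operatorname{cl}}
\def\spn{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Sharp affine isoperimetric inequalities for volume decomposition\\ functionals up to the threshold $(1-1/e)n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract}
Parallelotopes are shown to be the only maximizers of the volume decomposition functional $X_k$ among centered convex bodies of given volume in $\mR$, for every $k\le(1-1/e)n$. They are not maximizers when $(1-1/e)n+1/4\le k\le n-1$. Above the threshold, the supremum of $(X_k/V_n)^n$ is proved to have order $(n-k)^{-1/2}$. The main tool is a comparison between a recursion on the flats of a matroid and the recursion for Stirling numbers.
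\end{minipage}
\end{center}

\vskip 15pt
\section{\bf Introduction}

We work in $\mR$, $n\ge2$, with unit sphere $\mS$ and volume $V_n$. A convex body, that is, a compact convex set with interior points, is \emph{centered} if its centroid is the origin. If a convex body $K$ has the origin in its interior, its \emph{cone-volume measure} $V_K$ assigns to a Borel set $\omega\subseteq\mS$ the volume of the union of the segments joining the origin to the boundary points that have an outer normal in $\omega$.

The following functionals were introduced for polytopes by Liu, Sun and Xiong \cite{LSX21}. Their definition makes sense for convex bodies once sums are written as integrals.

\begin{definition}
For $1\le k\le n$, the \emph{$k$th volume decomposition functional} of $K$ is given by
\[X_k(K)^n=\int_{\dim\spn\{u_1,\dots,u_n\}=k}dV_K(u_1)\cdots dV_K(u_n).\]
\end{definition}

Thus $X_1^n+\cdots+X_n^n=V_n^n$. For a centered parallelotope, $(X_k/V_n)^n$ equals
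\[q(n,k)=\binom nk\frac{k!\,S(n,k)}{n^n}=\binom nk\sum_{j=1}^k(-1)^{k-j}\binom kj\Big(\frac jn\Big)^n,\]
where $S(n,k)$ is the Stirling number of the second kind.

The last functional $X_n$ is the functional $U$ of Lutwak, Yang and Zhang \cite{LYZ}, who conjectured that parallelotopes minimize $X_n/V_n$ among centered polytopes. After work of He, Leng and Li \cite{HLL} and Xiong \cite{Xiong}, this was proved by Henk and Linke \cite{HL}, and for convex bodies by B\"or\"oczky and Henk \cite{BH}. For the other functionals, upper bounds were asked for in \cite{LSX21}. We state the question in terms of the best constant.

\vskip3pt
\noindent\textbf{Problem X.} For $1\le k\le n-1$, find the least $c(n,k)$ such that $X_k(P)\le c(n,k)V_n(P)$ for all centered polytopes $P$ in $\mR$.
\vskip3pt

Liu, Sun and Xiong settled the cases $k=1$ and $n=3$ in \cite{LSX21}. In \cite[Theorems 1.1 and 1.2]{LSX24}, using matroid polytopes, they settled $k=2$, $n\ge3$ and $k=3$, $n\ge5$. In all these cases parallelotopes are extremal. They also found that parallelotopes are not extremal for $(n,k)=(4,3)$. We know of no earlier sharp upper bound for $4\le k\le n-1$.

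In this article we prove the following three results.

\begin{theorem}\label{thm1}
Let $K$ be a centered convex body in $\mR$ and $1\le k\le(1-\frac1e)n$. Then
\[\frac{X_k(K)}{V_n(K)}\le\sqrt[n]{q(n,k)},\]
and equality holds exactly when $K$ is a parallelotope.
\end{theorem}

The range of $k$ is optimal up to an additive constant $1/4$.

\begin{theorem}\label{thm2}
If $(1-\frac1e)n+\frac14\le k\le n-1$, then there is an origin-symmetric polytope $P$ in $\mR$ with
\[\frac{X_k(P)}{V_n(P)}>\sqrt[n]{q(n,k)}.\]
\end{theorem}

For all $k$ not covered by Theorem \ref{thm1}, we determine $c(n,k)^n$ up to an absolute factor.

\begin{theorem}\label{thm3}
There is an absolute constant $c_0>0$ such that, for $(1-\frac1e)n\le k\le n-1$,
\[\frac{c_0}{\sqrt{n-k}}\le c(n,k)^n\le\frac{9}{8\sqrt{n-k}}.\]
In particular, $c(n,k)=\big(1+O(\frac1n)\big)(n-k)^{-\frac1{2n}}$ uniformly in this range.
\end{theorem}

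Theorem \ref{thm1} covers $k=2$ for $n\ge4$, $k=3$ for $n\ge5$, $k=4$ for $n\ge7$, $k=5$ for $n\ge8$, and so on. The exception $(4,3)$ found in \cite{LSX24} is the first instance of Theorem \ref{thm2}.

Two questions remain open. Theorems \ref{thm1} and \ref{thm2} decide for every $k$ whether parallelotopes are extremal, unless the interval of length $1/4$ between their ranges contains an integer. For that one value of $k$, Theorem \ref{criterion} gives only a partial answer, and the first undecided pair is $(6,4)$. Also, we do not find the exact value of $c(n,k)$ in the range of Theorem \ref{thm2}.

As in \cite{LSX24}, we maximize a polynomial on a matroid polytope by taking second derivatives in the edge directions. There the derivatives are estimated from explicit formulas for $X_2^n$ and $X_3^n$. The new ingredient here is Theorem \ref{ratio}, which treats one flat at a time and applies in every rank. We mention that Kova\v cevi\'c \cite{Ko} recently obtained concavity results for the probability that a random sample from a matroid has rank \emph{at least} $k$. Problem X concerns rank \emph{exactly} $k$.

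Section \ref{sec2} restates the problem in terms of random vectors. Section \ref{sec3} contains the recursion and its comparison with Stirling numbers, and Section \ref{sec4} derives the convexity on matroid polytopes. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}.

\section{\bf Preliminaries}\label{sec2}

Let $\mu$ be a Borel probability measure on $\mS$. For a subspace $\xi$, we abbreviate $\mu(\xi\cap\mS)$ to $\mu(\xi)$. We call $\mu$ \emph{admissible} if
\begin{equation}\label{sci}
\mu(\xi)\le\frac{\dim\xi}{n}\qquad\text{whenever }0<\dim\xi<n.
\end{equation}
It satisfies the \emph{subspace concentration condition} if, moreover, equality for some $\xi$ forces $\mu$ to be concentrated on $\xi\cup\xi'$ for a complementary subspace $\xi'$. We use three known results.

\begin{lemma}[B\"or\"oczky--Henk \cite{BH}]\label{BHlem}
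If $K$ is a centered convex body, then $V_K/V_n(K)$ satisfies the subspace concentration condition.
\end{lemma}

\begin{lemma}[B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ13}]\label{exist}
An even probability measure satisfying the subspace concentration condition is the cone-volume measure of an origin-symmetric convex body.
\end{lemma}

\begin{lemma}[B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ15}]\label{iso}
If $\mu$ satisfies the subspace concentration condition, then for some $\Phi\in\mathrm{GL}(n)$,
\[\int_{\mS}\frac{\Phi u}{|\Phi u|}\otimes\frac{\Phi u}{|\Phi u|}\,d\mu(u)=\frac1n\,\mathrm{Id}.\]
\end{lemma}

Let $v_1,v_2,\dots$ be independent random vectors with law $\mu$, and put
\[R_m=\dim\spn\{v_1,\dots,v_m\},\qquad p_k(\mu)=\PP_\mu(R_n=k).\]
If $\mu=V_K/V_n(K)$, then $p_k(\mu)=(X_k(K)/V_n(K))^n$. Let $\mu_0$ be the uniform measure on the standard basis $e_1,\dots,e_n$. Counting surjections gives $p_k(\mu_0)=q(n,k)$.

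The function $p_k$ is not weakly continuous, so the passage from polytopes to general measures needs an argument.

\begin{lemma}\label{approx}
For every admissible $\mu$ there are origin-symmetric polytopes $P_i$ of volume $1$ such that $p_k(V_{P_i})\to p_k(\mu)$ for all $k$. Consequently, $c(n,k)^n=\sup\{p_k(\mu):\mu\text{ admissible}\}$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\frac1{4n}$, and let $\mu_N=\frac1N\sum_{i=1}^N\delta_{v_i}$. For $I\subseteq\{1,\dots,N\}$ with $|I|<n$, put $\xi_I=\spn\{v_i:i\in I\}$. Conditioning on these vectors and applying Hoeffding's inequality to the others, we get
\[\PP\Big(\mu_N(\xi_I)>\frac{|I|}n+\varepsilon+\frac nN\Big)\le e^{-2(N-n)\varepsilon^2}.\]
There are at most $N^n$ such sets $I$. Every proper subspace $\xi$ has $\mu_N(\xi)=\mu_N(\xi_I)$ for some $I$ with $|I|\le\dim\xi$. Moreover, $p_k(\mu_N)$ is an average of indicators over $n$-tuples of indices, so it has mean $p_k(\mu)+O(1/N)$ and variance $O(1/N)$. Hence, for large $N$, some realization $\nu$ of $\mu_N$ satisfies
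\[|p_k(\nu)-p_k(\mu)|\le\varepsilon,\qquad \nu(\xi)<\frac{\dim\xi}n+2\varepsilon\]
for all $k$ and all proper subspaces $\xi$.

Let $\sigma$ be uniform on $2n$ unit vectors, any $n$ of which are independent. Then $\sigma(\xi)\le\frac{\dim\xi}{2n}$ for proper $\xi$. With $t=4n\varepsilon$, the measure $\nu'=(1-t)\nu+t\sigma$ therefore satisfies (\ref{sci}) strictly, and $|p_k(\nu')-p_k(\nu)|\le nt$. Passing to the even part of $\nu'$ preserves both properties. By Lemma \ref{exist}, this even part is the cone-volume measure of an origin-symmetric body, which is a polytope because the measure has finite support. Now let $\varepsilon\to0$. The last assertion follows with Lemma \ref{BHlem}.
\end{proof}

We shall use the recursion $S(m+1,k)=kS(m,k)+S(m,k-1)$, and the fact that convolution preserves log-concavity of sequences without internal zeros. Put
\[\rho(m,k)=\frac{S(m+1,k)}{S(m,k)},\qquad m\ge k\ge1.\]

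\begin{lemma}\label{stir}
Let $m\ge k\ge2$, $\rho=\rho(m,k)$ and $b=\rho(m-1,k-1)$. Then
\[\frac{\rho-b}{k}+\frac{(m-2)b}{m(m-1)}\ge\frac{\rho}{m+1}.\]
\end{lemma}

\begin{proof}
The inequality rearranges to
\begin{equation}\label{stir2}
(\rho-b)(m+1-k)\ge\frac{2kb}{m(m-1)}.
\end{equation}
If $m=k$, then $\rho=\binom{k+1}2$ and $b=\binom k2$, and equality holds.

Let $i=m-k\ge1$, and let $h_l$ be the complete homogeneous symmetric polynomial of degree $l$. Since $S(k+l,k)=h_l(1,\dots,k)$, the function $h_{i+1}/h_i$ takes the value $\rho$ at $(1,\dots,k)$ and the value $b$ at $(0,\dots,k-1)$.

This function is nondecreasing in each nonnegative variable $y_j$. Indeed, the sequence $\tilde h_l=h_l(y_1,\dots,y_k,y_j)$ is a convolution of geometric sequences, hence log-concave. From $\partial_jh_l=\tilde h_{l-1}$ and $h_l=\tilde h_l-y_j\tilde h_{l-1}$ we get
\[h_i\,\partial_jh_{i+1}-h_{i+1}\,\partial_jh_i=\tilde h_i^2-\tilde h_{i+1}\tilde h_{i-1}\ge0.\]
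The function is also homogeneous of degree one, and $(0,\dots,k-1)\le\frac{k-1}k(1,\dots,k)$ coordinatewise. Hence $b\le\frac{k-1}k\rho$. So the left side of (\ref{stir2}) is at least $\frac{2b}{k-1}$, which is at least the right side.
\end{proof}

\section{\bf Recursion formulas}\label{sec3}

Let $u_1,\dots,u_N$ be pairwise nonparallel unit vectors spanning $\mR$, and let $E=\{1,\dots,N\}$. For a set or tuple $T$ of indices, let $r(T)$ be the dimension of the span of the corresponding vectors. Let $\cl(T)$ be the set of all $i$ such that $u_i$ lies in this span. The sets $\cl(T)$ are the \emph{flats}, and $r$ is the \emph{rank}. For $x\in\mathbb R^N$, write $x(F)=\sum_{i\in F}x_i$, and write $x^T=x_{i_1}\cdots x_{i_l}$ if $T=(i_1,\dots,i_l)$.

Throughout this section, $x$ is a fixed point of
\begin{equation}\label{PM}
P_M=\{x\in[0,\infty)^N:\ x(E)=n,\ x(F)\le r(F)\text{ for all flats }F\}.
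\end{equation}
The \emph{slack} of a flat $F$ is $\Delta(F)=r(F)-x(F)\ge0$.

\begin{definition}
For a flat $F$ containing the index $1$ and for $m\ge1$, let
\[Y_m(F)=\sum_{T\in E^{m-1},\ \cl(1,T)=F}x^T.\]
\end{definition}

Note that $Y_m(F)=0$ if $m<r(F)$. Write $H\prec F$ if $H$ is a flat with $1\in H\subset F$ and $r(H)=r(F)-1$. Deleting the last entry of a tuple gives the recursion
\begin{equation}\label{rec}
Y_{m+1}(F)=x(F)Y_m(F)+\sum_{H\prec F}x(F\setminus H)Y_m(H).
\end{equation}

The next lemma says that, on average, little slack is lost in passing from $F$ to $H$.

\begin{lemma}\label{slack}
For $m\ge2$,
\[\sum_{H\prec F}\big(\Delta(F)-\Delta(H)\big)x(F\setminus H)Y_{m-1}(H)\le\frac{\Delta(F)}{m-1}Y_m(F).\]
\end{lemma}

\begin{proof}
Let $T\in E^{m-1}$ with $\cl(1,T)=F$. Let $H_j$ be the flat spanned by $1$ and the entries of $T$ other than the $j$th, and let $C=\{j:H_j\ne F\}$.

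The vectors in the positions $j\in C$ are linearly independent modulo the span of $u_1$ and the vectors in the other positions. Hence the flat $G=\bigcap_{j=1}^{m-1}H_j$ has rank $r(F)-|C|$. The sets $F\setminus H_j$, $j\in C$, cover $F\setminus G$. Therefore
\[\sum_{j=1}^{m-1}\big(\Delta(F)-\Delta(H_j)\big)=\sum_{j\in C}\big(1-x(F\setminus H_j)\big)\le|C|-x(F)+x(G)\le\Delta(F).\]
Multiply by $x^T$ and sum over $T$. By symmetry, each of the $m-1$ positions contributes the same amount. The contribution of the last position is the left side of the asserted inequality.
\end{proof}

\begin{theorem}\label{ratio}
Let $F$ be a flat of rank $k$ containing $1$, and let $m\ge k$. Then
\[Y_{m+1}(F)\le\rho(m,k)\Big(1-\frac{\Delta(F)}{m+1}\Big)Y_m(F).\]
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(F)$ and $y=x(F)=k-\Delta$. If $k=1$, then $\rho(m,1)=1$ and $Y_{m+1}(F)=(1-\Delta)Y_m(F)$, so the claim holds. This includes the case $m=1$.

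We proceed by induction on $m$, and may assume $k\ge2$. Put
\[\rho=\rho(m,k),\qquad b=\rho(m-1,k-1),\qquad \alpha=\frac{S(m-1,k)}{S(m,k)}.\]
Two applications of the Stirling recursion give $\rho=k+b(1-k\alpha)$, that is,
\begin{equation}\label{ab}
1-\alpha b=\frac{\rho-b}k.
\end{equation}
We also have
\begin{equation}\label{indF}
\alpha Y_m(F)\le\Big(1-\frac\Delta m\Big)Y_{m-1}(F).
\end{equation}
For $m>k$ this is the induction hypothesis, and for $m=k$ both sides vanish.

We now use, in this order, (\ref{rec}) with the induction hypothesis for each $H\prec F$, then Lemma \ref{slack} with (\ref{rec}), and then (\ref{indF}):
\begin{align*}
Y_{m+1}(F)-yY_m(F)&\le b\sum_{H\prec F}\Big(1-\frac{\Delta(H)}m\Big)x(F\setminus H)Y_{m-1}(H)\\
&\le b\Big(1-\frac\Delta m\Big)\big(Y_m(F)-yY_{m-1}(F)\big)+\frac{b\Delta}{m(m-1)}Y_m(F)\\
&\le b\Big(1-\alpha y-\frac{(m-2)\Delta}{m(m-1)}\Big)Y_m(F).
\end{align*}
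By (\ref{ab}) and $y=k-\Delta$, this reads
\[Y_{m+1}(F)\le\Big[\rho-\Delta\Big(\frac{\rho-b}k+\frac{(m-2)b}{m(m-1)}\Big)\Big]Y_m(F).\]
Lemma \ref{stir} completes the induction.
\end{proof}

\section{\bf Convexity on the matroid polytope}\label{sec4}

The set $P_M$ in (\ref{PM}) is the matroid polytope of $u_1,\dots,u_N$. Its vertices are the indicator vectors of the index sets of bases of $\mR$, and each of its edges is parallel to some $e_i-e_j$. See \cite{FS,GGMS}, and \cite[Section 4]{LSX24} for its relation to cone-volumes. Put
\[g_j(x)=\sum_{T\in E^n,\ r(T)\le j}x^T,\qquad 0\le j\le n.\]

\begin{theorem}\label{convex}
Let $1\le k\le n-1$, and suppose that $\lambda=\rho(n-1,k)/n\le1$. Then $\lambda g_k-g_{k-1}$ is convex on every segment in $P_M$ that is parallel to some $e_i-e_j$. Its maximum on $P_M$ is attained at a vertex.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We compute the second derivative. After relabeling, the direction is $e_1-e_2$. We have
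\begin{align*}
\frac{(\partial_1-\partial_2)^2g_j}{n(n-1)}
&=\sum_{T\in E^{n-2}}x^T\big(\one_{r(1,T)\le j}+\one_{r(2,T)\le j}-2\cdot\one_{r(1,2,T)\le j}\big)=A_j+A_j'.
\end{align*}
Here $A_j=\sum_{F\in\mathcal F_j}Y_{n-1}(F)$, where $\mathcal F_j$ consists of the flats of rank $j$ that contain $1$ but not $2$. The quantity $A_j'$ is defined with $1$ and $2$ interchanged. By symmetry, convexity will follow from $A_{k-1}\le\lambda A_k$ on $P_M$.

\textbf{Step 2.} We prove this inequality. Let $H\in\mathcal F_{k-1}$. The sets $F\setminus H$ with $H\prec F\in\mathcal F_k$ partition $E\setminus\cl(H\cup\{2\})$, whose $x$-mass is at least $n-k$. Summing (\ref{rec}) over $F\in\mathcal F_k$ and applying Theorem \ref{ratio} with $m=n-1$, we obtain
\begin{align*}
(n-k)A_{k-1}&\le\sum_{F\in\mathcal F_k}\big(Y_n(F)-x(F)Y_{n-1}(F)\big)\\
&\le\sum_{F\in\mathcal F_k}\big(\lambda(n-k+x(F))-x(F)\big)Y_{n-1}(F)\le\lambda(n-k)A_k.
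\end{align*}
The last inequality uses $\lambda\le1$.

\textbf{Step 3.} Choose a face of $P_M$ of least dimension that contains a maximizer. This maximizer lies in the relative interior of the face. If the face is not a vertex, it has an edge. The line through the maximizer parallel to that edge meets the face in a segment. By convexity, the endpoints of the segment are maximizers too. They lie in faces of smaller dimension, a contradiction.
\end{proof}

\section{\bf Proofs of Theorems 1.1 and 1.2}\label{sec5}

For $1\le k\le n-1$, put
\[w(n,k)=\frac{S(n-1,k-1)}{S(n,k)}=1-\frac{k}{\rho(n-1,k)}.\]
We first prove both theorems with their hypotheses expressed through $w(n,k)$, and then estimate this number.

\begin{theorem}\label{criterion}
Let $1\le k\le n-1$.

$\mathrm{(i)}$ If $w(n,k)\le\frac{n-k}n$, then $X_k(K)^n\le q(n,k)V_n(K)^n$ for every centered convex body $K$. If $w(n,k)<\frac{n-k}n$, equality holds exactly for parallelotopes.

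$\mathrm{(ii)}$ If $w(n,k)>\frac{n-k}{n-1}$, then $X_k(P)^n>q(n,k)V_n(P)^n$ for some origin-symmetric polytope $P$.
\end{theorem}

\begin{proof}
(i) The hypothesis says that $\lambda=\rho(n-1,k)/n\le1$, and its strict form says that $\lambda<1$. For admissible $\mu$, let
\[D_m(j)=\PP_{\mu_0}(R_m\le j)-\PP_\mu(R_m\le j).\]

\textbf{Step 1.} Suppose first that $\mu$ has finite support. Choose $u_1,\dots,u_N$ representing the lines that meet the support, and put $x_i=n\mu(\{\pm u_i\})$. Then $x\in P_M$ and $g_j(x)=n^n\PP_\mu(R_n\le j)$. At every vertex of $P_M$, the value of $g_j$ is $n^n\PP_{\mu_0}(R_n\le j)$. So Theorem \ref{convex} gives $D_n(k-1)\le\lambda D_n(k)$. By Lemma \ref{approx}, this inequality extends to all admissible $\mu$. Hence
\begin{equation}\label{deficit}
q(n,k)-p_k(\mu)=D_n(k)-D_n(k-1)\ge(1-\lambda)D_n(k).
\end{equation}

\textbf{Step 2.} We add one vector at a time, as in the proof of the inequality for $X_n$ in \cite{HL}. By (\ref{sci}),
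\[\PP_\mu(R_{m+1}\le j)\le\PP_\mu(R_m\le j-1)+\frac jn\,\PP_\mu(R_m=j),\]
with equality for $\mu_0$. Thus
\begin{equation}\label{Drec}
D_{m+1}(j)\ge\frac jnD_m(j)+\Big(1-\frac jn\Big)D_m(j-1),\qquad1\le j\le n-1.
\end{equation}
Since $D_1(j)=0$ and $D_m(0)=0$, all these numbers are nonnegative. The inequality in (i) now follows from (\ref{deficit}) and Lemma \ref{BHlem}, with $\mu=V_K/V_n(K)$.

\textbf{Step 3.} Suppose that $\lambda<1$ and that equality holds. Then $D_n(k)=0$. As $k-1\le n-2$, applying (\ref{Drec}) $n-2$ times shows that
\[0=D_2(1)=\int_{\mS}\Big(\frac1n-\mu(\{\pm u\})\Big)d\mu(u).\]
The integrand is nonnegative, so $\mu$ is concentrated on $n$ antipodal pairs. The surface area measure of $K$ has the same null sets as $V_K$. Hence $K$ is a polytope whose facet normals lie on $n$ lines, and so it is a parallelotope. Conversely, a centered parallelotope gives mass $1/n$ to each of $n$ independent lines, and equality holds.

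(ii) Let $v=(e_1+e_2)/\sqrt2$ and $\mu_t=\mu_0+\frac tn(\delta_v-\delta_{e_1})$, $0\le t\le1$. This is a mixture of the uniform measures on two bases, so it is admissible.

Consider an $(n-1)$-tuple of standard basis vectors. Appending $v$ and appending $e_1$ give the same rank, unless the tuple contains $e_1$ and omits $e_2$. In that case $v$ raises the rank and $e_1$ does not. The number of such tuples of rank $j$ is $N_j=\binom{n-2}{j-1}j!\,S(n-1,j)$. The hypothesis forces $k\ge2$, and we obtain
\begin{align*}
n^{n-1}\frac{d}{dt}\Big|_{t=0}p_k(\mu_t)=N_{k-1}-N_k
&=\frac{(n-2)!}{(n-k)!}\big((k-1)S(n-1,k-1)-k(n-k)S(n-1,k)\big)\\
&=\frac{(n-2)!}{(n-k)!}\,S(n,k)\big((n-1)w(n,k)-(n-k)\big)>0.
\end{align*}
So $p_k(\mu_t)>q(n,k)$ for small $t>0$, and Lemma \ref{approx} supplies the polytope.
\end{proof}

The link between ratios of Stirling numbers and the truncated Poisson law is classical \cite{TG}. To get explicit bounds, we use the standard sign-change argument for relatively log-concave laws; compare \cite{Wh}.

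\begin{lemma}\label{wbounds}
Let $2\le k\le n-1$ and $s=n-k$. Define $\theta>0$ and $z\in(0,1)$ by
\[\frac{1-e^{-\theta}}\theta=\frac kn=\frac{1+z+\cdots+z^s}{s+1}.\]
Then $z^s\le w(n,k)\le e^{-\theta}$.
\end{lemma}

\begin{proof}
Both parameters exist and are unique, since $\frac1{s+1}<\frac kn<1$.

Let $(a_j)$ and $(a_j')$ be probability laws on the positive integers with the same mean. Suppose that $(a_j)$ has support $\{1,\dots,s+1\}$, and that on this set $a_j'>0$ and $a_j/a_j'$ is log-concave. We claim that $a_1\le a_1'$. Otherwise $\{j:a_j>a_j'\}=\{1,\dots,J\}$ for some $J$, and then $\sum_j(j-J-\frac12)(a_j-a_j')<0$. This contradicts the equality of the masses and of the means.

Let $L$ be the size of the fiber over $1$ of a uniformly random surjection $\{1,\dots,n\}\to\{1,\dots,k\}$. Then $\EE L=n/k$ and $\PP(L=1)=\frac nk\,w(n,k)$. For $1\le j\le s+1$, the probability $\PP(L=j)$ is proportional to $\beta_{s+1-j}/j!$, where
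\[\sum_{i\ge0}\beta_it^i=\Big(\frac{e^t-1}t\Big)^{k-1}.\]
The sequence $\beta_i$ is log-concave, being a convolution power of $1/(i+1)!$. On the other hand, $i!\,\beta_i$ is the $i$th moment of a sum of $k-1$ independent uniform variables on $[0,1]$, so it is log-convex.

The Poisson law with parameter $\theta$, conditioned to be positive, has mean $n/k$ and mass $\frac nke^{-\theta}$ at $1$. The ratio of the law of $L$ to this law is proportional to $\theta^{-j}\beta_{s+1-j}$, which is log-concave. The claim gives $w(n,k)\le e^{-\theta}$.

The binomial law with parameters $s+1$ and $1-z$, conditioned to be positive, has mean $n/k$ and mass $\frac nkz^s$ at $1$. Its ratio to the law of $L$ is proportional to
\[\Big(\frac{1-z}z\Big)^j\frac1{(s+1-j)!\,\beta_{s+1-j}},\]
which is log-concave. The claim gives $z^s\le w(n,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $e$ is irrational, $k/n<1-e^{-1}$. If $k\ge2$, then $\theta>1$ in Lemma \ref{wbounds}, and hence $w(n,k)<e^{-1}<\frac{n-k}n$. If $k=1$, then $w(n,k)=0$. In both cases Theorem \ref{criterion}(i) applies in its strict form.
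\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $s=n-k\ge1$. The hypothesis reads $n\ge e(s+\frac14)$, and it implies $k\ge2$. It suffices to find $z_0\in(0,1)$ with
\begin{equation}\label{z0}
z_0^s\ge\frac s{n-1},\qquad \sum_{i=0}^sz_0^i<(s+1)\Big(1-\frac sn\Big).
\end{equation}
Indeed, then $z>z_0$ in Lemma \ref{wbounds}, so $w(n,k)>\frac s{n-1}$ and Theorem \ref{criterion}(ii) applies.

If $s=1$, then $n\ge4$ and $z_0=\frac25$ works. If $s=2$, then $n\ge7$ and $z_0=\frac35$ works.

For $s\ge3$, let $t=s+\frac2{15}$ and $z_0=e^{-1/t}$. Then
\[z_0^s\ge\frac1e\Big(1+\frac2{15t}\Big)=\frac1e\cdot\frac{15s+4}{15s+2}.\]
We have $(n-1)/e>s-0.118$, and $(15s+4)(s-0.118)\ge s(15s+2)$ for $s\ge3$. This proves the first part of (\ref{z0}).

The inequality $\coth y\le\frac1y+\frac y3$, $y>0$, gives $(e^{1/t}-1)^{-1}\le t-\frac12+\frac1{12t}$. Hence
\begin{align*}
\sum_{i=0}^sz_0^i=1+\frac{1-z_0^s}{e^{1/t}-1}
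&\le1+\Big(1-\frac1e-\frac2{15et}\Big)\Big(t-\frac12\Big)+\frac{1-e^{-1}}{12t}\\
&<\Big(1-\frac1e\Big)s+0.72+\frac{0.078}t.
\end{align*}
On the other hand, using $t>0.96(s+\frac14)$,
\[(s+1)\Big(1-\frac sn\Big)\ge s+1-\frac1e\Big(s+\frac34-\frac{3}{16(s+\frac14)}\Big)>\Big(1-\frac1e\Big)s+0.724+\frac{0.066}t.\]
As $t>3$, the second part of (\ref{z0}) follows.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{criterion} also settles some pairs between the two ranges. For example, $w(11,7)=\frac{22827}{63987}<\frac4{11}$. For $(6,4)$ it gives no answer, since $\frac13<w(6,4)=\frac5{13}<\frac25$.

\section{\bf Proof of Theorem 1.3}\label{sec6}

In this section $1\le k\le n-1$ and $s=n-k$. We split
\begin{equation}\label{split}
p_k(\mu)=\PP(R_{n-1}=k-1,\ R_n=k)+\PP(R_{n-1}=R_n=k)
\end{equation}
and bound the two terms separately. In the next two lemmas, $\mu=V_P/V_n(P)$ for a centered polytope $P$.

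\begin{lemma}\label{jump}
$\PP(R_{n-1}=k-1,\ R_n=k)\le(2\pi s)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\xi_1\subset\xi_2\subset\cdots$ be the distinct subspaces spanned by the initial segments of $v_1,v_2,\dots$. Let $G_j$ count the vectors that fall in $\xi_j$ after the span has become $\xi_j$ and before it grows again. The event in question is $G_1+\cdots+G_{k-1}=s$.

Given the subspaces, the $G_j$ are independent, with geometric laws $(1-\mu(\xi_j))\mu(\xi_j)^i$, $i\ge0$. A geometric variable is either zero or a Poisson variable with an exponentially distributed parameter. So the law of $G_1+\cdots+G_{k-1}$ is a mixture of Poisson laws. Its mass at $s$ is at most
\[\max_{\theta\ge0}\frac{e^{-\theta}\theta^s}{s!}=\frac{e^{-s}s^s}{s!}\le\frac1{\sqrt{2\pi s}}.\qedhere\]
\end{proof}

The second term is handled by a leave-one-out computation in the spirit of Stein's method.

\begin{lemma}\label{stay}
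$\PP(R_{n-1}=R_n=k)\le(2s)^{-1/2}$.
\end{lemma}

\begin{proof}
The map $u\mapsto\Phi u/|\Phi u|$ preserves ranks. So by Lemmas \ref{BHlem} and \ref{iso}, we may assume $\EE\,v_i\otimes v_i=\frac1n\mathrm{Id}$. For $i\le n$, let $Q_i$ be the orthogonal projection onto $\{v_j:j\le n,\ j\ne i\}^\perp$, and let $d_i$ be its rank. Put
\[Z_i=\frac{|Q_iv_i|^2-d_i/n}{\max\{d_i,s\}},\qquad Z=Z_1+\cdots+Z_n.\]
Given the vectors other than $v_i$, the variable $Z_i$ has mean zero.

\textbf{Step 1.} We express the probability through $Z$. Condition on the vectors other than $v_i$. If $d_i\ne s$, the event $R_n>k$ does not depend on $v_i$. If $d_i=s$, its complement is the event $Q_iv_i=0$, on which $Z_i=-1/n$. Therefore
\[\EE[Z_i\one_{R_n>k}]=\frac1n\PP(d_i=s,\ Q_iv_i=0)=\frac1n\PP(R_{n-1}=R_n=k).\]
Summing over $i$ and using $\EE Z=0$, we get
\[\PP(R_{n-1}=R_n=k)=\EE[Z\one_{R_n>k}]\le\tfrac12\EE|Z|\le\tfrac12\sqrt{\EE Z^2}.\]
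It remains to show that $\EE Z^2\le2/s$.

\textbf{Step 2.} Since $|Q_iv_i|^4\le|Q_iv_i|^2$, the diagonal terms satisfy
\[\EE Z_i^2\le\EE\frac{d_i}{n\max\{d_i,s\}^2}\le\frac1{ns}.\]

\textbf{Step 3.} We show that $\EE Z_1Z_2\le\frac1{n^2s}$. All expectations in this step are conditional on $v_3,\dots,v_n$. Let $Q$ be the orthogonal projection onto $\{v_3,\dots,v_n\}^\perp$, of rank $d\ge2$. For $i=1,2$, put
\[a_i=Qv_i,\qquad Z_i'=\frac{|a_i|^2-d/n}{\max\{d,s\}}.\]
The variable $Z_i'$ depends only on $v_i$, and both $Z_i$ and $Z_i'$ have mean zero in $v_i$. Hence
\[\EE Z_1Z_2=\EE(Z_1-Z_1')(Z_2-Z_2').\]
The product on the right vanishes unless $a_1$ and $a_2$ are both nonzero. On that event let $\gamma\in[0,1]$ be the squared cosine of their angle. Then $d_i=d-1$ and $|Q_iv_i|^2=(1-\gamma)|a_i|^2$ for $i=1,2$. Isotropy gives
\[\EE|a_1|^2|a_2|^2=\frac{d^2}{n^2},\qquad \EE(a_1\cdot a_2)^2=\frac d{n^2}.\]

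If $d>s$, then $Z_i-Z_i'=|a_i|^2(\frac1d-\gamma)/(d-1)$ on this event. Using $\gamma^2\le\gamma$, we obtain
\[\EE Z_1Z_2\le\frac{1-2+d}{n^2(d-1)^2}=\frac1{n^2(d-1)}\le\frac1{n^2s}.\]

If $d\le s$, then $Z_i-Z_i'=(\frac1n-\gamma|a_i|^2)/s$ on this event. Let $\eta=\PP(a_1\ne0)$. By isotropy, the integral of $\gamma|a_i|^2$ over the event is $\eta/n$. Therefore
\[\EE Z_1Z_2\le\frac{\eta^2-2\eta+d}{n^2s^2}\le\frac1{n^2s}.\]

Steps 2 and 3 give $\EE Z^2\le2/s$.
\end{proof}

For the lower bound we keep some atoms of $\mu_0$ and spread out the others.

\begin{lemma}\label{lower}
There is an absolute $c_0>0$ such that, if $1\le s\le n/e$, then $p_k(\mu)\ge c_0s^{-1/2}$ for some admissible $\mu$.
\end{lemma}

\begin{proof}
Let $d=\lfloor es\rfloor$, so that $s+1\le d\le n$. Let $\sigma$ be the rotation invariant probability measure on $\mS$. The measure
\[\mu=\frac1n\sum_{i=1}^d\delta_{e_i}+\Big(1-\frac dn\Big)\sigma\]
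is admissible. If $e_i$ occurs $N_i$ times among $v_1,\dots,v_n$, then almost surely $n-R_n=\sum_{i=1}^d(N_i-1)_+$.

Write $\Pi_l$ for a Poisson variable of mean $l$. Let $\Sigma_d$ be the sum of $d$ independent copies of $(\Pi_1,(\Pi_1-1)_+)$. A multinomial vector is a vector of independent Poisson variables conditioned on their sum. Hence
\begin{equation}\label{pois}
p_k(\mu)=\sum_{j\in\mathbb Z}\PP\big(\Sigma_d=(d+j,s)\big)\,\frac{\PP(\Pi_{n-d}=n-d-j)}{\PP(\Pi_n=n)}.
\end{equation}

The summands of $\Sigma_d$ have mean $(1,1/e)$ and finite second moments. Their support contains $(0,0)$, $(1,0)$ and $(2,1)$, so its differences generate $\mathbb Z^2$. The lattice local limit theorem \cite[Section 22]{BR} then states that
\[d\,\PP(\Sigma_d=y)-\varphi\Big(\frac{y-d(1,1/e)}{\sqrt d}\Big)\longrightarrow0\qquad(d\to\infty)\]
uniformly in $y\in\mathbb Z^2$, where $\varphi$ is the centered Gaussian density with the covariance of one summand. Since $|s-d/e|<1$, there are absolute constants $c_1>0$ and $d_0$ such that
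\[\PP\big(\Sigma_d=(d+j,s)\big)\ge\frac{c_1}d\qquad\text{for }d\ge d_0,\ |j|\le\sqrt d.\]

By Chebyshev's inequality, $\Pi_{n-d}$ is within $2\sqrt n$ of $n-d$ with probability at least $3/4$. Its point masses do not increase as one moves away from $n-d$ on either side. So it is within $\sqrt d$ of $n-d$ with probability at least $3\lfloor\sqrt d\rfloor/(8\sqrt n)$. Also $\PP(\Pi_n=n)\le(2\pi n)^{-1/2}$. For $d\ge d_0$, (\ref{pois}) now gives $p_k(\mu)\ge c_2d^{-1/2}\ge c_2(es)^{-1/2}$ with an absolute $c_2>0$.

For the finitely many $s$ with $d<d_0$, keep only the term $j=0$. The sequence $\PP(\Pi_l=l)$ decreases in $l$, so $p_k(\mu)\ge\PP(\Sigma_d=(d,s))$. This number does not depend on $n$. It is positive, because the $d$ Poisson variables may take the value $s+1$ once, the value $0$ exactly $s$ times, and the value $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
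By (\ref{split}) and Lemmas \ref{jump} and \ref{stay},
\[c(n,k)^n\le\Big(\frac1{\sqrt{2\pi}}+\frac1{\sqrt2}\Big)\frac1{\sqrt s}<\frac9{8\sqrt s}.\]
The lower bound follows from Lemmas \ref{lower} and \ref{approx}.
\end{proof}

\end{document}
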